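\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sT}{\mathsf{T}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\bf\Large Local time penalizations with various clocks\\[1mm] for fractional Brownian motions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove the local time penalization theorem of Roynette, Vallois and Yor for fractional Brownian motion in $\bR^d$. It holds in the whole range $Hd<1$ where local times exist, for the constant clock and every integrable weight. The limit is given by a universal $\sigma$-finite measure, under which the total local time is distributed as an explicit multiple of Lebesgue measure. The same measure governs Feynman--Kac weights, the conditioning to avoid a compact set, and the exponential and exit time clocks. Among these clocks, the choice matters only in dimension one. For Feynman--Kac weights we obtain a limit for all $H$ and $d$.
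\end{abstract}

\section{Introduction}

\subsection{Penalizations}

Let $B$ be a real Brownian motion and $L$ its local time at $0$. Roynette, Vallois and Yor \cite{RVY2} proved that, for an integrable $f\ge0$ and a bounded functional $F$ of the path up to time $s$,
\begin{equation}\label{RVY}
\sqrt{\frac{\pi T}{2}}\;\bP[Ff(L_T)]\xrightarrow[T\to\infty]{}
\bP\Big[F\Big(|B_s|f(L_s)+\int_{L_s}^\infty f(u)\,\d u\Big)\Big].
\end{equation}
They obtained similar limits for Feynman--Kac weights \cite{RVY1}. Najnudel, Roynette and Yor \cite{NRY} then showed that a single $\sigma$-finite measure on path space accounts for all these limits.

Much of the later work asks how universal this picture is. It was established for stable processes in \cite{YYY} and for a class of diffusions in \cite{SV}. Profeta, Yano and Yano \cite{PYY} treated general one-dimensional diffusions by replacing $T$ with a \emph{clock}, that is, a family of random times going to infinity. Takeda and Yano \cite{TY} did the same for L\'evy processes; see \cite{Iba} for recent results in that setting. All these works rest on the Markov property of the process and on It\^o's excursion theory.

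Here we show that the picture survives without them. We treat fractional Brownian motion, which for $H\neq1/2$ is neither Markov nor a semimartingale, and whose zero set is not regenerative. We allow any dimension in which it hits points.

\subsection{Notations}

Let $H\in(0,1)$, and let $B=(B_t)_{t\in\bR}$ be a continuous centred Gaussian process in $\bR^d$ whose coordinates are independent, each with covariance $\frac12(|s|^{2H}+|t|^{2H}-|t-s|^{2H})$. We write $\bP[\cdot]$ for expectations, $B[s,t]$ for the image of $[s,t]$, and $|A|$ for the Lebesgue measure of $A$. We put $\cF_t=\sigma(B_s:0\le s\le t)$, and use the same symbols on the canonical space $C([0,\infty);\bR^d)$. The process $B^{(\lambda)}_t=\lambda^{-H}B_{\lambda t}$ has the same law as $B$.

Except in Theorem \ref{TFK} and Sections \ref{sec:X} and \ref{sec:polar}, we assume that
\[
\theta:=1-Hd>0 .
\]
Then $B$ has jointly continuous local times \cite{Pitt,GH}. Thus there are measures $L^x(\d t)$, without atoms and carried by $\{t:B_t=x\}$, such that
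\[
\int\phi(t,B_t)\,\d t=\int\d x\int\phi(t,x)\,L^x(\d t)\qquad(\phi\ge0).
\]
We abbreviate $L=L^0$, $L^x_t=L^x[0,t]$ and $L_t=L^0_t$. The local time of $B$ at $\lambda^Hx$ on $\lambda I$ is $\lambda^\theta$ times that of $B^{(\lambda)}$ at $x$ on $I$. Set
\[
g=\sup\{t\ge0:B_t=0\},\qquad N_{s,t}=\{B_u\ne0\text{ for all }u\in[s,t]\}.
\]
Given $\delta\in(0,H)$ and a non-zero finite measure $\mu$ on $\bR^d$ with compact support, set
\[
G_{s,t}=\{|B_u|\ge u^{H-\delta}\text{ for all }u\in[s,t]\},\qquad
D_{s,t}=\exp\Big(-\int L^y[s,t]\,\mu(\d y)\Big).
\]

A bounded, measurable, adapted real process $(\Gamma_t)_{t\ge0}$ is an \emph{admissible weight} if there are $\delta$, $\mu$, constants $r\ge1$ and $C$, and a function $\eps(R)\to0$ as $R\to\infty$, such that the following hold on every path with jointly continuous local times:
\begin{itemize}
\item[(A1)] $|\Gamma_t|\le CD_{r,t}$ for $t\ge r$;
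\item[(A2)] $|\Gamma_T-\Gamma_{2R}|\le\eps(R)$ on $G_{R,T}$, for $T\ge2R$.
\end{itemize}
So an admissible weight charges a price for local time in a bounded region, and hardly changes while the path is far away. The letters $c$ and $C$ denote positive constants which may change from line to line.

\subsection{Main results}

We first introduce the measure that describes the limits.

\begin{Thm}\label{TW}
There is a unique $\sigma$-finite measure $\cW$ on $C([0,\infty);\bR^d)$, carried by $\{g<\infty\}$, such that for all $R,s>0$ and all bounded $\cF_s$-measurable $F$,
\begin{equation}\label{defW}
T^\theta\,\bP[F;N_{R,T}]\xrightarrow[T\to\infty]{}\cW[F;g<R].
\end{equation}
It has the following properties.
\begin{itemize}
\item[(i)] $\cW$ and $\bP$ have the same null sets in each $\cF_s$. The measure $\cW$ is invariant under the orthogonal group, and its image under $B\mapsto B^{(\lambda)}$ is $\lambda^\theta\cW$.
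\item[(ii)] For every $\delta>0$, $\cW$-a.e.\ path satisfies $|B_t|\ge t^{H-\delta}$ for all large $t$.
\item[(iii)] $\cW(L_\infty\in\d u)=\kappa\,\d u$ on $[0,\infty)$, where $\kappa=Hd\;\bP\big[\,|B[0,1]|\,\big]$.
\end{itemize}
\end{Thm}

For real Brownian motion, $\kappa=\sqrt{2/\pi}$ and $\cW$ is $\kappa$ times the measure of \cite{NRY}. In the statements below, $s>0$ is fixed and $F$ is bounded and $\cF_s$-measurable.

\medskip\noindent
1$^\circ$) \textbf{The constant clock (see Section \ref{sec:const}).}
The next theorem extends \eqref{RVY} to all $H$ and $d$ with $Hd<1$.

\begin{Thm}\label{TL}
For every integrable function $f\ge0$ on $[0,\infty)$,
\[
T^\theta\,\bP[Ff(L_T)]\xrightarrow[T\to\infty]{}\cW[Ff(L_\infty)]=\bP[FM^f_s],
\]
where $M^f$ is a non-negative $\bP$-martingale with mean $\kappa\int_0^\infty f$. Moreover $L_1$ has a density which is bounded and continuous on $[0,\infty)$ and equals $\kappa$ at $0$.
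\end{Thm}

The same measure serves for all admissible weights.

\begin{Thm}\label{TG}
If $\Gamma$ is admissible, then $\Gamma_\infty=\lim_{t\to\infty}\Gamma_t$ exists $\cW$-a.e., is $\cW$-integrable, and
\[
T^\theta\,\bP[F\Gamma_T]\xrightarrow[T\to\infty]{}\cW[F\Gamma_\infty]
\]
uniformly over $|F|\le1$. One may let $s$ depend on $T$, provided $s=o(T)$. If $s$ is fixed and $\eps(R)$ is bounded by a negative power of $R$, then the error is bounded by a negative power of $T$.
\end{Thm}

Call $V:\bR^d\to[0,\infty)$ a \emph{short-range potential} if it is bounded, measurable, not a.e.\ zero, and $V(x)=O(|x|^{-\beta})$ at infinity for some $\beta>1/H$.

\begin{Cor}\label{Cex}
Each of the following weights is admissible and has $\cW[\Gamma_\infty]>0$. Hence $\bP[\Gamma_T]\sim\cW[\Gamma_\infty]\,T^{Hd-1}$, and the penalized laws converge in total variation on each $\cF_s$.
\begin{itemize}
\item[(i)] $\Gamma_t=\exp(-\int_0^tV(B_u)\,\d u)$, where $V$ is a short-range potential.
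\item[(ii)] $\Gamma_t=1_{\{B[0,t]\cap A=\emptyset\}}$, where $A\neq\emptyset$ is compact and $0$ lies in an unbounded component of $\bR^d\setminus A$. For $A=\{y\}$, $\cW[\Gamma_\infty]$ is a constant times $|y|^{1/H-d}$.
\item[(iii)] The indicator that $B$ has no zero in $[1,t]$ and, for $d=1$, the indicator that $B$ spends less than one unit of time in $(-\infty,0)$ before $t$.
\end{itemize}
\end{Cor}

\noindent
2$^\circ$) \textbf{The exponential clock (see Section \ref{sec:rand}).}
Let $\mathbf e_q$ be an exponential variable of rate $q$, independent of $B$.

\begin{Thm}\label{TE}
Let $\Gamma$ be admissible, or let $\Gamma_t=f(L_t)$ with $f\ge0$ integrable. Then
\[
q^{-\theta}\,\bP[F\Gamma_{\mathbf e_q}]\xrightarrow[q\downarrow0]{}\cW[F\Gamma_\infty]\int_0^\infty u^{-\theta}\e^{-u}\,\d u .
\]
\end{Thm}

\noindent
3$^\circ$) \textbf{The exit time clock (see Section \ref{sec:rand}).}
Let $O$ be a bounded open neighbourhood of $0$, and let $T_a=\inf\{t\ge0:B_t\notin aO\}$. Let $i$ range over the connected components of $\bR^d\setminus\{0\}$, and let $\cW^i$ be the restriction of $\cW$ to the paths that eventually stay in $i$. There is one component if $d\ge2$. If $d=1$ there are two, denoted $\pm$.

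\begin{Thm}\label{TX}
There are constants $\kappa_i(O)\in(0,\infty)$ with the following property. Let $\Gamma$ be admissible, or let $\Gamma_t=f(L_t)$ where $f\ge0$ has a bounded, non-increasing, integrable majorant. Then
\[
a^{\theta/H}\,\bP[F\Gamma_{T_a}]\xrightarrow[a\to\infty]{}\sum_i\kappa_i(O)\,\cW^i[F\Gamma_\infty].
\]
If $d=1$ and $O=(-\ell_-,\ell_+)$, then $\kappa_\pm(O)=\kappa'\ell_\pm^{-\theta/H}$, where $\kappa'$ depends only on $H$.
\end{Thm}

For Feynman--Kac weights the restriction on the dimension can be removed. The next result includes the critical case $Hd=1$, the analogue of planar Brownian motion.

\begin{Thm}\label{TFK}
Let $H\in(0,1)$ and $d\ge1$ be arbitrary, let $V$ be a short-range potential, and let $\Gamma_t=\exp(-\int_0^tV(B_u)\,\d u)$. Then the probability measures $\Gamma_T\cdot\bP/\bP[\Gamma_T]$ converge in total variation on each $\cF_s$ as $T\to\infty$.
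\end{Thm}

\subsection{Comparison among the penalized measures}

Let $\int_0^\infty f=1$, with $f$ as in Theorem \ref{TX}. For $d\ge2$, the three clocks lead to the same probability measure
\[
\bQ^f=\kappa^{-1}f(L_\infty)\cdot\cW .
\]
For $d=1$, the constant and exponential clocks again give $\bQ^f$. The exit time clock gives a mixture of its two halves, under which $B_t\to+\infty$ with probability $\ell_-^{\theta/H}/(\ell_-^{\theta/H}+\ell_+^{\theta/H})$. This is the counterpart of the dependence on the clock found in \cite{TY} for L\'evy processes of finite variance.

In every case the penalized process is transient and its total local time has density $f$, whatever $H$ and $d$. Unlike in the Brownian case, we have no closed formula for $M^f$.

\subsection{Earlier work on fractional Brownian motion}

For $d=1$, Molchan \cite{Mol} found the exponent $1-H$ for the probability of staying below a level and for several related events. M\"onch \cite{Mon1} proved by Palm theory that $\bP(L_T\le1)\sim cT^{H-1}$. Aurzada, Buck and Kilian \cite{ABK} obtained a scaling limit under a smoothed persistence weight. They asked for the limits under conditioning on Molchan's events, two of which appear in Corollary \ref{Cex}(iii). More recently, for $H<1/2$, M\"onch \cite{Mon2} constructed the local limit at the maximum, identified it with a limit of hard-wall laws, and obtained sharp persistence asymptotics. The one-sided persistence event is the case $d=1$, $A=\{1\}$ of Corollary \ref{Cex}(ii), and we claim no novelty for that case. For $d\ge2$, the decay $T^{Hd-1}$ of the probability of missing a target is used in the physics literature \cite{LDB}. To our knowledge, the measure $\cW$ and the local time and Feynman--Kac limits are new for every $H\ne1/2$.

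Local time weights are neither monotone nor log-concave functionals of the path. For $d\ge2$, the event of avoiding a point is not even a finite union of convex sets. Our proofs therefore use no Gaussian correlation or convexity inequality, and have three other ingredients.

First, we write $B$ as a coordinate of a Markov process whose transition operators, in logarithmic time, are Hilbert--Schmidt. For $H\le1/2$ this is a concrete form of the reflection positivity studied in \cite{JNO}. A different Markovian lift appears in \cite{CC}, and compact operators are applied to persistence of Markov chains in \cite{AMZ}.

Second, an identity for the volume of the range determines $\theta$ and $\kappa$. It is a relative of the Dvoretzky--Erd\H os range identity and of the arguments in \cite{Mol,Mon1}.

Third, we show that avoiding a point in both directions of time has a strictly larger exponent than avoiding it in one. It follows that a close approach to a point produces local time there, up to a polynomially small probability. This replaces excursion theory.

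\subsection{Organization}

Section \ref{sec:X} constructs the Markov process, and Section \ref{sec:visit} relates visits to local time. The measure $\cW$ is built in Section \ref{sec:W}. The constant clock is treated in Section \ref{sec:const} and the random clocks in Section \ref{sec:rand}. Section \ref{sec:polar} deals with $Hd\ge1$. An appendix contains a short-time estimate needed only for the density of $L_1$.

\section{A Markov process behind fractional Brownian motion}\label{sec:X}

\subsection{Construction}

Let $Y_0,Y_1,\dots$ be independent stationary Ornstein--Uhlenbeck processes in $\bR^d$. The coordinates of $Y_k$ are independent, with covariance $\e^{-\omega_k|u-v|}$.

If $H\le1/2$, take $\omega_0=H$ and $\gamma_0^2=\frac12$, and for $k\ge1$ take $\omega_k=k-H$ and $\gamma_k^2=\frac12(-1)^{k+1}\binom{2H}{k}$. Put
\begin{equation}\label{rep1}
B_{\pm\e^u}=\e^{Hu}\sum_{k\ge0}(\pm1)^k\gamma_kY_k(u).
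\end{equation}
If $H>1/2$, take $\omega_k=k+1-H$ and $\gamma_k^2=H(2H-1)(-1)^k\binom{2H-2}{k}$. Put
\begin{equation}\label{rep2}
B_{\pm\e^u}=\sum_{k\ge0}(\pm1)^{k+1}\gamma_k\int_{-\infty}^u\e^{Hv}Y_k(v)\,\d v .
\end{equation}
In both cases $0\le\gamma_k^2\le1$ and $\gamma_0\gamma_1\ne0$.

These series converge in $L^2$ and have the covariance of fractional Brownian motion. Indeed, let $0<s\le t$. In \eqref{rep1}, the binomial series gives for each coordinate
\[
\bP[B_sB_{\pm t}]=\tfrac12s^{2H}+\tfrac12t^{2H}\big(1-(1\mp s/t)^{2H}\big).
\]
In \eqref{rep2}, the $k$-th integral is $\int_0^{\e^u}t^{H-1}Y_k(\log t)\,\d t$, and for $s<t$,
\[
\sum_k(\pm1)^k\gamma_k^2(st)^{H-1}(s/t)^{\omega_k}=H(2H-1)(t\mp s)^{2H-2}.
\]
Integrating this kernel gives the required covariance. From now on, $B$ is the continuous version of \eqref{rep1} or \eqref{rep2}.

Let $Z^\pm_u=\e^{-Hu}B_{\pm\e^u}$, and define
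\[
X_t=\big(Z^+_{\log t},Z^-_{\log t},Y_0(\log t),Y_1(\log t),\dots\big),\qquad t>0 .
\]
The law of $X$ is invariant under $t\mapsto\lambda t$, and this dilation transforms $B$ into $B^{(\lambda)}$. Let $\nu$ be the law of $X_1$. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and the inner product of $L^2(\nu)$, and $\|\cdot\|$ also for operator norms.

\begin{Lem}\label{Lmarkov}
The process $X$ is Markov. There is $b\ge2$ such that, for $t\ge bs$, the law of $(X_s,X_t)$ has an a.e.\ positive density $p$ with respect to $\nu\otimes\nu$, and
\[
\iint p^3\,\d\nu\,\d\nu\le2,\qquad \iint(p-1)^2\,\d\nu\,\d\nu\le20^{-2}.
\]
\end{Lem}

\begin{proof}
Let $\cG_u=\sigma(Y_k(v):k\ge0,\ v\le u)$, and let $\cH_u$ be the closed linear span of the real components of $X_{\e^u}$. For $u\ge0$ we have $\bP[Y_k(u)|\cG_0]=\e^{-\omega_ku}Y_k(0)$. If $H\le1/2$, the $Y_k(0)$ span $\cH_0$. If $H>1/2$, then
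\begin{equation}\label{pred}
\bP[Z^\pm_u|\cG_0]=\e^{-Hu}Z^\pm_0+\sum_k(\pm1)^{k+1}\gamma_km_k(u)Y_k(0),
\end{equation}
where $m_k(u)=\int_0^u\e^{-H(u-v)-\omega_kv}\,\d v$. In both cases, conditioning on $\cG_0$ maps $\cH_u$ into $\cH_0$. For a Gaussian process this gives the Markov property. Identifying $\cH_u$ with $\cH_0$ by stationarity, we obtain a semigroup of contractions $\sT_u$ of $\cH_0$.

The components of the $Y_k(0)$ are orthonormal, and at most $2d$ further vectors $\xi_j$ complete them to an orthonormal basis of $\cH_0$. Hence
\[
\|\sT_u\|_{\rm HS}^2=d\sum_k\e^{-2\omega_ku}+\sum_j\|\sT_u\xi_j\|^2 .
\]
Each $\xi_j$ is an $L^2$ limit of finite combinations of components of the $Y_k(v)$. Therefore $\|\sT_u\xi_j\|=\|\bP[\xi_j|\cG_{-u}]\|\to0$ as $u\to\infty$. Choose $b\ge2$ such that $\|\sT_u\|^2_{\rm HS}\le10^{-3}$ for $u\ge\log b$.

Let $\rho_j$ be the singular values of $\sT_{\log(t/s)}$. In the corresponding bases, $(X_s,X_t)$ consists of independent standard Gaussian pairs with correlations $\rho_j$, together with variables independent of everything else. By Kakutani's theorem, $p$ exists, is positive, and is the product of the densities of these pairs. Gaussian integration gives
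\[
\iint p^2=\prod_j(1-\rho_j^2)^{-1},\qquad \iint p^3=\prod_j(1-\rho_j^2)^{-1}(1-4\rho_j^2)^{-1/2}.
\]
Both bounds follow from $\sum\rho_j^2\le10^{-3}$.
\end{proof}

The number $b$ is fixed for the rest of the paper.

\subsection{Weighted transition operators}

Let $0<s\le t$, and let $\Phi$ be a complex functional of $(B_u:s\le|u|\le t)$ with $|\Phi|\le1$. Define a contraction of $L^2(\nu)$ by
\[
[\Phi]_{s,t}\,\psi(x)=\bP[\Phi\,\psi(X_t)\mid X_s=x].
\]
We omit the indices when they are clear. The Markov property gives $[\Phi\Phi']_{s,u}=[\Phi]_{s,t}[\Phi']_{t,u}$ when $\Phi$ and $\Phi'$ are attached to $[s,t]$ and $[t,u]$.

If $t\ge bs$, then $[\Phi]_{s,t}$ has the kernel $p(x,y)\,\bP[\Phi\mid X_s=x,X_t=y]$. Its squared Hilbert--Schmidt norm is at most $\bP[p(X_s,X_t)|\Phi|]$. By the Cauchy--Schwarz inequality and Lemma \ref{Lmarkov}, the operator is compact and
\begin{equation}\label{HS}
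\|[\Phi]_{s,t}\|\le2\,\bP[|\Phi|]^{1/4}\qquad(t\ge bs).
\end{equation}

We use two classical facts; see \cite[Chapter V]{Sch}. Let $K$ be a compact positivity-preserving operator on an $L^2$ space of a finite measure, with spectral radius $\varrho(K)$.
\begin{itemize}
\item[(P1)] (Krein--Rutman.) If $\varrho(K)>0$, it is an eigenvalue of $K$ and of $K^*$ with non-negative eigenfunctions. Also $\limsup_n\langle\psi,K^n1\rangle^{1/n}=\varrho(K)$ for every $\psi\in L^2$ with $\psi>0$ a.e.
\item[(P2)] (Jentzsch.) If $K$ has an a.e.\ positive kernel, then $\varrho(K)$ is positive and is an algebraically simple eigenvalue. The corresponding eigenfunctions of $K$ and $K^*$ are a.e.\ positive, and the rest of the spectrum lies in a strictly smaller disc.
\end{itemize}
For the last assertion of (P1), note that $\varrho(K)$ is a pole of the resolvent. Its leading coefficient $Q$ is a non-zero positivity-preserving operator, so $\langle\psi,Q1\rangle>0$. Hence $\sum_nz^{-n}\langle\psi,K^n1\rangle$ is unbounded as $z\downarrow\varrho(K)$.

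\subsection{Shifts of the path}

\begin{Lem}\label{Lshift}
Let $h:\bR\to\bR^d$ be smooth, with compact support in $\{u:s<|u|<t\}$. Then the pairs $((X_u)_{u\notin(s,t)},B+h)$ and $((X_u)_{u\notin(s,t)},B)$ have equivalent laws.
\end{Lem}

\begin{proof}
Define $y_0,y_1\in C_c^\infty((\log s,\log t);\bR^d)$ by
\begin{align*}
\gamma_0y_0(u)\pm\gamma_1y_1(u)&=\e^{-Hu}h(\pm\e^u)&&\text{if }H\le1/2,\\
\pm\gamma_0y_0(u)+\gamma_1y_1(u)&=\e^{-Hu}\tfrac{\d}{\d u}h(\pm\e^u)&&\text{if }H>1/2.
\end{align*}
Adding $y_0,y_1$ to $Y_0,Y_1$ is a Cameron--Martin shift. It adds $h$ to $B$ and does not change $X_u$ for $u\notin(s,t)$.
\end{proof}

We also fix a smooth function $\chi$ on $\bR$ with $\chi(0)=0$ and $\chi(t)=1$ for $|t|\ge1/2$. Real fractional Brownian motion is a multiple of $\int(\e^{\ii t\xi}-1)|\xi|^{-H-1/2}W(\d\xi)$, with $W$ a white noise. Since $1-\chi\in C_c^\infty$, the function $\chi$ belongs to its Cameron--Martin space. This has two consequences.
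\begin{itemize}
\item[(C1)] For every $q>1$ we have $\bP(B+y\chi\in A)\le C_q\,\bP(B\in A)^{1/q}$, uniformly over $|y|\le1$ and measurable sets $A$ of paths.
\item[(C2)] $B=\chi\zeta+B'$, where $\zeta$ is a non-degenerate Gaussian vector independent of $B'$.
\end{itemize}

\section{Visits and local time}\label{sec:visit}

\subsection{The volume identity}

Let $v=\bP[\,|\{x:L^x_1>0\}|\,]$. This number is positive, and it is at most $\bP[\,|B[0,1]|\,]<\infty$.

\begin{Lem}\label{Lvol}
For integrable $f\ge0$, the quantity $T^{-Hd}\int_0^T\bP[f(L_t)]\,\d t$ increases to $v\int_0^\infty f$ as $T\to\infty$. In particular, $\bP[\e^{-L_T}]\le vT^{-\theta}$.
\end{Lem}

\begin{proof}
Let $\tilde f(u)=\int_0^uf$. By the occupation formula,
\[
\int_0^Tf(L^{B_t}[t,T])\,\d t=\int\d x\int_0^Tf(L^x[t,T])\,L^x(\d t)=\int\tilde f(L^x_T)\,\d x .
\]
As the increments are stationary, $L^{B_t}[t,T]$ has the law of $L_{T-t}$. Taking expectations and scaling, we get
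\[
\int_0^T\bP[f(L_t)]\,\d t=T^{Hd}\,\bP\Big[\int\tilde f(T^\theta L^x_1)\,\d x\Big].
\]
Monotone convergence gives the first claim. The second follows because $\bP[\e^{-L_t}]$ decreases in $t$.
\end{proof}

\subsection{Avoiding a point in both directions of time}

\begin{Lem}\label{Ltwo}
There is $c_0>0$ such that $\bP(L^y[-T,T]\le1)\le CT^{-\theta-c_0}$ for all $T\ge1$ and $|y|\le1$.
\end{Lem}

\begin{proof}
Consider the operators
\[
U_1=[1_{\{L[1,b]=0\}}]_{1,b},\qquad U_2=[1_{\{L[1,b]=L[-b,-1]=0\}}]_{1,b},
\]
with kernels $k_1\ge k_2$.

\emph{Step 1: $\varrho(U_1)\le b^{-\theta}$.} Let $\psi(x)=\bP[\e^{-L_1}|X_1=x]$, which is positive. Then
\[
\langle\psi,U_1^n1\rangle=\bP[\e^{-L_1};L[1,b^n]=0]\le\bP[\e^{-L_{b^n}}]\le vb^{-n\theta},
\]
and (P1) applies.

\emph{Step 2: $k_1>k_2$ a.e.\ on $\{k_1>0\}$.} Let $A$ be the event that $k_1(X_1,X_b)=k_2(X_1,X_b)$ and $L[1,b]=0$. By the definition of the kernels, $\bP(A,\,L[-b,-1]>0)=0$. Fix a non-trivial compact interval $J\subset(-b,-1)$. Apply Lemma \ref{Lshift} with a function $h$ supported in $(-b,-1)$ and equal to $-y$ on $J$. This shift does not affect $A$, so $\bP(A,\,L^y(J)>0)=0$ for every $y$. By continuity, a.s.\ $L^y(J)>0$ for some rational point $y$. Hence $\bP(A)=0$, which means that $k_1=0$ a.e.\ on $\{k_1=k_2\}$.

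\emph{Step 3: $\varrho(U_2)<b^{-\theta}$.} We may assume that $\varrho_2=\varrho(U_2)$ is positive. Let $\psi\ge0$ be an eigenfunction of $U_2$ for $\varrho_2$, and put $S=\{\psi>0\}$ and $U=1_SU_11_S$. By Step 2, $U\psi>\varrho_2\psi$ a.e.\ on $S$. In particular $\varrho(U)\ge\varrho_2>0$. Let $\hat\psi\ge0$ be an eigenfunction of $U^*$ for $\varrho(U)$. It vanishes off $S$, so
\[
\varrho(U)\langle\hat\psi,\psi\rangle=\langle\hat\psi,U\psi\rangle>\varrho_2\langle\hat\psi,\psi\rangle>0 .
\]
Thus $\varrho_2<\varrho(U)\le\varrho(U_1)\le b^{-\theta}$.

\emph{Step 4.} By \eqref{HS}, the operator $U^{(\beta)}=[\exp(-\beta L(1\le|t|\le b))]_{1,b}$ tends to $U_2$ in norm as $\beta\to\infty$. The spectral radius is upper semicontinuous. Hence $\varrho(U^{(\beta)})<b^{-\theta-2c_0}$ for some $\beta$ and some $c_0>0$. By scaling,
\[
\langle1,(U^{(\beta)})^n1\rangle=\bP\Big[\exp\Big(-\beta\sum_{j<n}b^{-j\theta}L(b^j\le|t|\le b^{j+1})\Big)\Big].
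\]
The right side is at least $\e^{-\beta}\bP(L(1\le|t|\le b^n)\le1)$. Therefore
\[
\bP(L(1\le|t|\le T)\le1)\le CT^{-\theta-2c_0}.
\]
We pass from the level $0$ to the level $y$ by (C1), with $q$ close to $1$.
\end{proof}

\subsection{A close approach produces local time}

We shall often use the following consequence of Gaussian tail bounds. For $\eta>0$, the probability that $B$ oscillates by more than $w^{H-\eta}$ on some subinterval of length $w$ of a fixed bounded interval decays faster than any power of $w$ as $w\to0$.

\begin{Prop}\label{Pvisit}
There is $\alpha\in(0,1/2)$ such that, for all $\epsilon\in(0,1)$ and $x\in\bR^d$,
\[
\bP\big(\exists\,t\in[1,b^2]:\ |B_t-x|\le\epsilon,\ L^x[t-\epsilon^\alpha,t+\epsilon^\alpha]\le\epsilon\big)\le C\epsilon^\alpha .
\]
\end{Prop}

\begin{proof}
We may take $\epsilon$ small. Put $\rho=\epsilon^{1-\alpha}$ and $w=\epsilon^\alpha/2$, and let $t_j$ run over $(1+\epsilon\mathbb Z)\cap[1,b^2]$. Outside an event of probability $O(\epsilon)$, we have $|B_t-B_{t_j}|\le\rho^H/2$ for all $j$ and all $t\in[t_j,t_j+\epsilon]$. Also $\epsilon\le\min(\rho^H/2,\rho^\theta,w)$. Outside that event, the event of the statement therefore implies $x\in\Sigma$, where
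\[
\Sigma=\bigcup_j\big\{z:\ |B_{t_j}-z|\le\rho^H,\ L^z[t_j-w,t_j+w]\le\rho^\theta\big\}.
\]
By stationarity of the increments, scaling and Lemma \ref{Ltwo},
\begin{align*}
\bP[|\Sigma|]&\le C\epsilon^{-1}\rho^{Hd}\int_{|y|\le1}\bP(L^y[-w/\rho,w/\rho]\le1)\,\d y\\
&\le C\epsilon^{-1}\rho^{Hd}(\rho/w)^{\theta+c_0}\le C\epsilon^{\,c_0-\alpha(Hd+2\theta+2c_0)} .
\end{align*}
Choose $\alpha$ so small that the last exponent is at least $\alpha$.

The set $\Sigma$ depends only on the path on $[1/2,\infty)$, and it is translated when a constant is added to this path. In the notation of (C2), $\Sigma(B)=\zeta+\Sigma(B')$. As $\zeta$ has a bounded density, $\bP(x\in\Sigma)\le C\,\bP[|\Sigma|]$.
\end{proof}

\begin{Lem}\label{Lzero}
For $1\le s<t\le b^2$ and $\epsilon\in(0,1)$,
\begin{equation}\label{zero}
\bP(N_{s,t}^c)\le C(t-s)^c,\qquad \bP(N^c_{s,t},\ L[s,t]\le\epsilon)\le C\epsilon^c .
\end{equation}
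In particular $N_{s,t}=\{L[s,t]=0\}$ a.s. Moreover $v=\bP[\,|B[0,1]|\,]$.
\end{Lem}

\begin{proof}
If $B$ vanishes on $[s,t]$, then either $|B_s|\le(t-s)^{H/2}$, or $B$ oscillates by more than $(t-s)^{H/2}$ on $[s,t]$. This gives the first bound.

Suppose that $B$ vanishes on $[s,t]$ and $L[s,t]\le\epsilon$. Outside the event of Proposition \ref{Pvisit}, each zero in $[s,t]$ lies within $\epsilon^\alpha$ of $s$ or of $t$. So the second bound follows from the first.

Finally, fix $x\neq0$. Letting $\epsilon\to0$ in Proposition \ref{Pvisit} and scaling, we see that a.s.\ every $t>0$ with $B_t=x$ lies in the support of $L^x$. Since $B_1\ne x$ a.s., the events $\{x\in B[0,1]\}$ and $\{L^x_1>0\}$ coincide a.s. Integrate over $x$.
\end{proof}

\begin{Lem}\label{Lgood}
Given $\delta$ and $\mu$, there are $\eta\in(0,H)$, $c$ and $C$ such that, for all $s\ge1$ and all finite random times $\tau\ge s$,
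\[
\bP[D_{s,\tau};G^c_{s,\tau}]+\bP(N_{s,\tau}\setminus G_{s,\tau})\le Cs^{-c}+2\,\bP(|B_\tau|\le\tau^{H-\eta}).
\]
\end{Lem}

\begin{proof}
We have $1_{N_{s,\tau}}\le\e^{-L[s,\tau]}$. With $m=\mu(\bR^d)$, Jensen's inequality gives
\[
D_{s,\tau}\le m^{-1}\int\e^{-mL^y[s,\tau]}\,\mu(\d y).
\]
It is therefore enough to prove, for large $s$ and uniformly for $y$ in a bounded set, that
\begin{equation}\label{goodaux}
\bP(G^c_{s,\tau},\ L^y[s,\tau]\le s^{\theta/2})\le Cs^{-c}+\bP(|B_\tau|\le\tau^{H-\eta}).
\end{equation}

Put $\delta'=\min(\delta,\theta)/2$ and $\eta=\delta'\alpha H/4$. For $u=b^js$ with $j\ge0$, apply Proposition \ref{Pvisit} to $B^{(u)}$ with $\epsilon=u^{-\delta'}$ and $x=u^{-H}y$. Apply also the oscillation bound to $B^{(u)}$. Outside an event of probability $Cu^{-c}$, the following then holds. For each $t\in[u,bu]$ with $|B_t|<t^{H-\delta}$, the interval $J_t=[t-u\epsilon^\alpha,t+u\epsilon^\alpha]$ satisfies
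\[
L^y(J_t)>u^\theta\epsilon\ge s^{\theta/2},\qquad
|B_{t'}|\le t^{H-\delta}+u^H\epsilon^{\alpha H/2}\le(t')^{H-\eta}\quad(t'\in J_t).
\]
Summed over $j$, the exceptional probabilities are at most $Cs^{-c}$. Also $\bP(|B_s|\le s^{H-\eta})\le Cs^{-\eta d}$.

Suppose that none of these events occurs, that $|B_\tau|>\tau^{H-\eta}$, and that $|B_t|<t^{H-\delta}$ for some $t\in[s,\tau]$. Then $J_t$ contains neither $s$ nor $\tau$. Hence $J_t\subset[s,\tau]$ and $L^y[s,\tau]>s^{\theta/2}$. This proves \eqref{goodaux}.
\end{proof}

\section{The universal $\sigma$-finite measure}\label{sec:W}

\subsection{The process killed at the origin}

For $\lambda\ge1$ let $K_\lambda=[1_{N_{1,\lambda}}]_{1,\lambda}$. Then $K_\lambda K_{\lambda'}=K_{\lambda\lambda'}$ and $[1_{N_{s,t}}]_{s,t}=K_{t/s}$. For a component $i$ of $\bR^d\setminus\{0\}$, let $E_i$ be the set of states whose first entry $Z^+$ lies in $i$. These sets partition the state space up to a null set, and each $L^2(E_i)$ is invariant under $K_\lambda$.

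\begin{Lem}\label{LPF}
There are $\vartheta\ge0$ and functions $\varphi_i,\hat\varphi_i\in L^2(\nu)$, positive a.e.\ on $E_i$ and zero elsewhere, such that $\langle\hat\varphi_i,1\rangle=1$, $K_\lambda\varphi_i=\lambda^{-\vartheta}\varphi_i$, and
\begin{equation}\label{gap}
\|\lambda^\vartheta K_\lambda-\Pi\|\le C\lambda^{-c}\quad(\lambda\ge1),\qquad\text{where }\ \Pi\psi=\sum_i\langle\hat\varphi_i,\psi\rangle\varphi_i .
\end{equation}
\end{Lem}

\begin{proof}
Let $A\subset E_i\times E_i$ be the set where the kernel of $K_b$ vanishes. Then $\bP((X_1,X_b)\in A,\,N_{1,b})=0$. By Lemma \ref{Lshift}, the same holds with $B+h$ in place of $B$ in the event $N_{1,b}$, for every $h\in C_c^\infty((1,b);\bR^d)$.

If $(X_1,X_b)\in A$, then $B_1$ and $B_b$ can be joined by a continuous path avoiding $0$. So $B+h$ avoids $0$ on $[1,b]$ for some $h$ in a fixed countable set, dense in $C_c^\infty((1,b);\bR^d)$ for the uniform norm. Therefore $\bP((X_1,X_b)\in A)=0$. Since $p>0$, the set $A$ is null.

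We may now apply (P2) to $K_b$ on each $L^2(E_i)$. When $d=1$, the two spectral radii agree by symmetry. Denote the radius by $b^{-\vartheta}$, and normalize the eigenfunctions by $\langle\hat\varphi_i,1\rangle=\langle\hat\varphi_i,\varphi_i\rangle=1$. This gives \eqref{gap} for $\lambda=b^n$.

The operator $K_\lambda$ commutes with $K_b$, so $K_\lambda\varphi_i=m(\lambda)\varphi_i$. The function $m$ is multiplicative with values in $[0,1]$, hence $m(\lambda)=\lambda^{-\vartheta}$. For $\lambda=\lambda'b^n$ with $1\le\lambda'<b$, we have
\[
\lambda^\vartheta K_\lambda-\Pi=(\lambda')^\vartheta K_{\lambda'}(b^{n\vartheta}K_{b^n}-\Pi),
\]
which gives \eqref{gap} in general.
\end{proof}

Write $\varphi=\Pi1=\sum_i\varphi_i$. This function is positive a.e.

\begin{Lem}\label{Lprod}
Let $\Phi_{s,t}$, for $1\le s\le t$, be functionals of $B$ on $[s,t]$ with $|\Phi_{s,t}|\le1$ and $\Phi_{s,u}=\Phi_{s,t}\Phi_{t,u}$. Suppose that
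\begin{equation}\label{block}
\|[\Phi_{s,t}]-K_{t/s}\|\le Cs^{-c}\qquad\text{whenever }b\le t/s\le b^2 .
\end{equation}
Then $\|[\Phi_{s,t}]-K_{t/s}\|\le C's^{-c}(s/t)^\vartheta$ for all $t\ge bs$. The hypothesis holds for $\Phi_{s,t}=D_{s,t}$ and for $\Phi_{s,t}=1_{G_{s,t}}$.
\end{Lem}

\begin{proof}
Choose $s=t_0<\dots<t_n=t$ with all ratios $t_{j+1}/t_j$ in $[b,b^2]$. Write $[\Phi_{t_j,t_{j+1}}]=K_{t_{j+1}/t_j}+\Delta_j$, so that $\sum_j\|\Delta_j\|\le Cs^{-c}$. By \eqref{gap}, $\|K_\lambda\|\le M\lambda^{-\vartheta}$ for some $M$.

Expand the product of the $n$ factors. The term containing exactly the $\Delta_j$ with $j\in J$ has norm at most $M(s/t)^\vartheta\prod_{j\in J}(Mb^{2\vartheta}\|\Delta_j\|)$. The sum over $J\ne\emptyset$ is therefore at most
\[
M(s/t)^\vartheta\Big(\exp\Big(Mb^{2\vartheta}\sum_j\|\Delta_j\|\Big)-1\Big),
\]
which proves the first assertion.

For large $s$, we have $D_{s,t}=1_{N_{s,t}}=1$ on $G_{s,t}$. So \eqref{block} for the two examples follows from \eqref{HS} and Lemma \ref{Lgood} with $\tau=t$.
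\end{proof}

\begin{Lem}\label{Ltight}
We have $\vartheta=\theta$. Fix $r\ge1$, $\delta$ and $\mu$. For $\psi\in L^2(\nu)$ and $T\ge r$,
\begin{equation}\label{ta}
\bP[D_{r,T}|\psi(X_T)|]\le CT^{-\theta}\|\psi\| .
\end{equation}
For large $R$ and $T\ge bR$,
\begin{align}
\bP[D_{r,T}|\psi(X_T)|;\,G^c_{R,T}]&\le CR^{-c}T^{-\theta}\|\psi\|,\label{tb}\\
\bP[D_{r,R}|\psi(X_T)|;\,N_{R,T}\setminus G_{R,T}]&\le CR^{-c}T^{-\theta}\|\psi\|.\label{tc}
\end{align}
\end{Lem}

\begin{proof}
Lemma \ref{Lprod} gives $\|[D_{r,T}]\|\le CT^{-\vartheta}$, which is \eqref{ta} with $\vartheta$ in place of $\theta$. Taking $\mu$ to be the unit mass at $0$, we get $\bP[\e^{-L_T}]\le CT^{-\vartheta}$. In the other direction, \eqref{gap} gives
\[
\bP[\e^{-L_T}]\ge\bP[\e^{-L_1};N_{1,T}]\sim T^{-\vartheta}\,\bP[\e^{-L_1}\varphi(X_1)] .
\]
By Lemma \ref{Lvol}, $\int_0^T\bP[\e^{-L_t}]\,\d t\sim vT^{1-\theta}$. These three facts force $\vartheta=\theta$.

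The left sides of \eqref{tb} and \eqref{tc} are
\[
\big\langle1,[D_{r,R}]\big([D_{R,T}]-[1_{G_{R,T}}]\big)|\psi|\big\rangle
\quad\text{and}\quad
\big\langle1,[D_{r,R}]\big(K_{T/R}-[1_{G_{R,T}}]\big)|\psi|\big\rangle .
\]
Lemma \ref{Lprod} bounds both as claimed.
\end{proof}

\subsection{Construction of $\cW$}

\begin{proof}[Proof of Theorem \ref{TW}, except (iii)]
For $0<R\le s$ and bounded $\cF_s$-measurable $F$, set
\begin{equation}\label{WR}
\cW^i_R[F]=s^\theta\,\bP[F\,\varphi_i(X_s);N_{R,s}].
\end{equation}
Since $K_\lambda\varphi_i=\lambda^{-\theta}\varphi_i$, these expressions are consistent in $s$. They define a finite measure on $C([0,\infty);\bR^d)$, carried by the paths that stay in $i$ from time $R$ on. For $R\le R'$ we have $\cW^i_R=1_{N_{R,R'}}\cdot\cW^i_{R'}$.

Let $\cW^i$ be the increasing limit of $\cW^i_R$ as $R\to\infty$, and let $\cW=\sum_i\cW^i$. The restriction of $\cW^i$ to $\{g<R\}$ is $\cW_R^i$. Now \eqref{defW} follows from \eqref{gap}, and it determines $\cW$ on each set $\{g<R\}$.

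The assertion on null sets follows from \eqref{WR}, because $\varphi>0$. The invariance and scaling properties follow from \eqref{defW}. Finally, $1_{N_{r,T}}\le\e^{-L[r,T]}$, so \eqref{WR} and \eqref{tb} give $\cW(g<r,\,G^c_{R,T})\le CR^{-c}$. Letting $T\to\infty$ and then $R\to\infty$ proves (ii).
\end{proof}

By (i), local times are defined and jointly continuous $\cW$-a.e.

\section{Penalization with a constant clock}\label{sec:const}

\subsection{Admissible weights}

We prove a stronger form of Theorem \ref{TG}, which allows a function of the terminal state.

\begin{Prop}\label{Pmain}
Let $\Gamma$ be admissible. Then $\Gamma_\infty$ exists $\cW$-a.e.\ and is integrable. Let $R$ be large, $T\ge b^2R$ and $\psi\in L^2(\nu)$, and let $F$ be $\cF_R$-measurable with $|F|\le1$. Then
\[
\Big|T^\theta\,\bP[F\Gamma_T\psi(X_T)]-\sum_i\langle\hat\varphi_i,\psi\rangle\,\cW^i[F\Gamma_\infty]\Big|
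\le C\|\psi\|\Big(\sqrt{\eps(R)}+R^{-c}+(R/T)^c\Big).
\]
\end{Prop}

\begin{proof}
The limit $\Gamma_\infty$ exists by (A2) and Theorem \ref{TW}(ii). Put $R'=bR$ and
\[
\Xi_T=|\Gamma_T-\Gamma_{R'}1_{N_{R',T}}| .
\]
On $G_{R,T}$ we have $\Xi_T\le2\eps(R)$ by (A2), and $\Xi_T\le CD_{r,R'}=CD_{r,T}$ by (A1). We take the geometric mean of these bounds on $G_{R,T}$ and use (A1) on its complement. This gives
\[
\Xi_T\le C\sqrt{\eps(R)}\,D_{r,T}^{1/2}+CD_{r,T}1_{G^c_{R,T}}
+CD_{r,R'}\big(1_{G^c_{R,R'}}1_{N_{R',T}}+1_{N_{R',T}\setminus G_{R',T}}\big).
\]
Multiply by $|\psi(X_T)|$ and take expectations. The first term is controlled by \eqref{ta} for the measure $\mu/2$, and the second by \eqref{tb}. For the third, apply \eqref{tb} at time $R'$ to the function $K_{T/R'}|\psi|$. For the fourth, use \eqref{tc}. We obtain
\begin{equation}\label{Xi}
T^\theta\,\bP[\Xi_T|\psi(X_T)|]\le C\|\psi\|\big(\sqrt{\eps(R)}+R^{-c}\big).
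\end{equation}

For $\psi=\varphi$, the left side of \eqref{Xi} is $\cW[\Xi_T;g<T]$. Fatou's lemma therefore gives
\begin{equation}\label{XiW}
\cW\big[|\Gamma_\infty-\Gamma_{R'}1_{\{g<R'\}}|\big]\le C\big(\sqrt{\eps(R)}+R^{-c}\big).
\end{equation}
In particular, $\Gamma_\infty$ is integrable. Finally, by the Markov property, \eqref{gap}, \eqref{ta} and \eqref{WR},
\begin{align*}
T^\theta\,\bP[F\Gamma_{R'}\psi(X_T);N_{R',T}]
&=(R')^\theta\,\bP\big[F\Gamma_{R'}\,\big((T/R')^\theta K_{T/R'}\psi\big)(X_{R'})\big]\\
&=\sum_i\langle\hat\varphi_i,\psi\rangle\,\cW^i[F\Gamma_{R'};g<R']+O\big((R/T)^c\|\psi\|\big).
\end{align*}
Together with \eqref{Xi} and \eqref{XiW}, this proves the proposition.
\end{proof}

Theorem \ref{TG} follows by taking $\psi=1$ and $R=\max(s,\sqrt T)$.

\begin{proof}[Proof of Theorem \ref{TW}(iii)]
If $f$ is bounded with compact support, then $f(L_t)$ is admissible, with $\mu$ the unit mass at $0$ and $\eps=0$. Hence $T^\theta\,\bP(L_T\le u)\to\cW(L_\infty\le u)$. Integrating in $T$ and comparing with Lemma \ref{Lvol}, we find $\cW(L_\infty\le u)=Hd\,vu$. By Lemma \ref{Lzero}, $Hd\,v=\kappa$.
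\end{proof}

By scaling, we have also shown that
\begin{equation}\label{small}
\bP(L_1\le u)\sim\kappa u\qquad(u\downarrow0).
\end{equation}

\subsection{The density of the local time}

To reach all integrable $f$ we need a bounded density for $L_1$. We obtain it by applying Lemma \ref{Lprod} to the oscillating weight $\e^{\ii L[s,t]}$. Let $P_u=[1]_{1,\e^u}$. We prove in the appendix that
\begin{equation}\label{smooth}
\|P_u-P_{u'}\|\le C|u-u'|\,w^{-5}\qquad(0<w\le u,u'\le1).
\end{equation}

\begin{Lem}\label{Losc}
For $\lambda\in[b,b^2]$ and $y\ge1$, we have $\|[\e^{\ii yL[1,\lambda]}]_{1,\lambda}-K_\lambda\|\le Cy^{-c}$.
\end{Lem}

\begin{proof}
For an interval $J\subset[1,\lambda]$, put
\[
U(y,J)=[\e^{\ii yL(J)}1_{\{L(J)>0\}}]_{1,\lambda}.
\]
By Lemma \ref{Lzero}, the operator to be bounded is $U=U(y,[1,\lambda])$. Let $y$ be large, and put $w=y^{-1/12}$, $h_0=y^{-1/2}$ and $J=[\e^w,\lambda\e^{-w}]$. Let $0\le h\le h_0$.

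By \eqref{zero}, $L(\e^hJ)=L[1,\lambda]$ outside an event of probability $Cw^c$. So \eqref{HS} gives $\|U-U(y,\e^hJ)\|\le Cw^c$.

Let $M_h$ be the contraction attached to the weight $\exp(\ii y\e^{\theta h}L(J))1_{\{L(J)>0\}}$ on the time interval $J$. By scaling and the Markov property,
\[
U(y,\e^hJ)=P_{w+h}M_hP_{w-h},\qquad U(y\e^{\theta h},J)=P_wM_hP_w .
\]
By \eqref{smooth}, these two operators differ by at most $Ch_0w^{-5}=Cw$. Consequently
\[
\Big\|U-\frac1{h_0}\int_0^{h_0}U(y\e^{\theta h},J)\,\d h\Big\|\le Cw^c .
\]

Integration by parts gives, for $\ell>0$,
\[
\Big|\frac1{h_0}\int_0^{h_0}\exp(\ii y\e^{\theta h}\ell)\,\d h\Big|\le\frac{C}{yh_0\ell}.
\]
This is at most $Cy^{-1/4}$ when $\ell\ge y^{-1/4}$. By \eqref{zero}, $\bP(0<L(J)<y^{-1/4})\le Cy^{-c}$. So the averaged operator has norm at most $Cy^{-c}$, by \eqref{HS}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TL}]
By Lemma \ref{Losc} and scaling, $\Phi_{s,t}=\e^{\ii L[s,t]}$ satisfies \eqref{block}. Lemma \ref{Lprod} gives $|\bP[\e^{\ii L_R}\psi(X_R)]|\le CR^{-\theta}\|\psi\|$ for $R\ge b$. Using the lemma again, together with \eqref{gap}, we get for $T\ge bR$
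\[
T^\theta\,\bP[\e^{\ii L_T}]=R^\theta\,\bP[\e^{\ii L_R}\varphi(X_R)]+O\big(R^{-c}+(R/T)^c\big).
\]
Apply this at two times $T'\ge T$, with $R=\sqrt T$. It shows that the left side converges at a polynomial rate. Let $\phi(y)=\bP[\e^{\ii yL_1}]$. Since $\bP[\e^{\ii L_T}]=\phi(T^\theta)$, there is $z\in\mathbb C$ such that
\[
\phi(y)=z/y+O(y^{-1-c})\qquad(y\to+\infty).
\]

By \eqref{small}, the quantity
\[
\int_0^\infty\e^{-\epsilon y}\operatorname{Re}\phi(y)\,\d y=\bP\Big[\frac{\epsilon}{\epsilon^2+L_1^2}\Big]
\]
stays bounded as $\epsilon\to0$. Hence $z=\ii z'$ with $z'$ real. As $\phi(-y)=\overline{\phi(y)}$, the function $\phi(y)-z'/(1-\ii y)$ is integrable on $\bR$. Thus the law of $L_1$ is the sum of $z'\e^{-u}1_{\{u>0\}}\d u$ and a signed measure with a bounded continuous density. So $L_1$ has a bounded continuous density on $[0,\infty)$. Its value at $0$ is $\kappa$, by \eqref{small}.

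By scaling, it follows that
\begin{equation}\label{L1}
T^\theta\,\bP[|f(L_T)|]\le C\int_0^\infty|f|\qquad(T>0).
\end{equation}
Also $\cW[|f(L_\infty)|]=\kappa\int_0^\infty|f|$. The convergence in the theorem holds for bounded $f$ with compact support, so it extends to all integrable $f$ by density. The finite measure $f(L_\infty)\cdot\cW$ is absolutely continuous with respect to $\bP$ on each $\cF_s$, and we let $M^f$ be its density process.
\end{proof}

\subsection{Examples}

\begin{proof}[Proof of Corollary \ref{Cex}]
(i) For (A1), take $\mu(\d x)=V(x)1_{\{|x|\le n\}}\d x$ with $n$ large. For (A2), choose $\delta$ with $\beta(H-\delta)>1$. Then $\int_R^TV(B_u)\,\d u\le CR^{1-\beta(H-\delta)}$ on $G_{R,T}$. The same bound and Theorem \ref{TW}(ii) show that $\Gamma_\infty>0$, $\cW$-a.e.

(ii) Condition (A1) holds with $\mu$ the unit mass at a point of $A$, and (A2) is clear. Let $i$ be a component of $\bR^d\setminus\{0\}$ whose far points can be joined to $0$ outside $A$. Choose $R$ such that $A\subset\{|x|<R^{H-\delta}\}$ and $\cW^i(G_{R,\infty})>0$. By \eqref{WR} and the Markov property, there is a non-zero function $\psi\ge0$ such that
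\[
\cW^i[F;G_{R,\infty}]=\bP[F\psi(X_R)]\qquad\text{for bounded $\cF_R$-measurable }F .
\]
Namely, $\psi$ is the decreasing limit of $T^\theta[1_{G_{R,T}}]\varphi_i$.

When $\psi(X_R)>0$, the points $0$ and $B_R$ lie in the same component of $\bR^d\setminus A$. Then $B+h$ avoids $A$ on $[0,R]$ for some $h$ in a fixed countable subset of $C_c^\infty((0,R);\bR^d)$. By Lemma \ref{Lshift},
\[
\cW[\Gamma_\infty]\ge\cW^i[\Gamma_R;G_{R,\infty}]=\bP[\Gamma_R\psi(X_R)]>0 .
\]
The formula for $A=\{y\}$ follows from Theorem \ref{TW}(i).

(iii) For (A1), take $\mu$ to be the unit mass at $0$ in the first case, and Lebesgue measure on $[-1,0]$ in the second. For $R>1$, both weights satisfy $\Gamma_T=\Gamma_{2R}$ on $G_{R,T}$; in the second case this is because $B$ has a constant sign on $[R,T]$. Finally, $\cW^i(g<1)>0$ for each $i$, which gives positivity in both cases.
\end{proof}

\section{Penalization with random clocks}\label{sec:rand}

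\subsection{The exponential clock}

\begin{proof}[Proof of Theorem \ref{TE}]
The function $m(T)=T^\theta\,\bP[F\Gamma_T]$ is bounded on $(0,\infty)$, by \eqref{ta} or by \eqref{L1}. It tends to $\cW[F\Gamma_\infty]$ as $T\to\infty$. Since
\[
q^{-\theta}\,\bP[F\Gamma_{\mathbf e_q}]=\int_0^\infty u^{-\theta}\e^{-u}\,m(u/q)\,\d u,
\]
the result follows by dominated convergence.
\end{proof}

\subsection{The exit time clock}

For $\epsilon\in(0,1)$, let $\tau_\epsilon=\inf\{t\ge\epsilon:B_t\notin O\}$ and
\[
\psi_\epsilon(x)=\epsilon^{-\theta}\,\bP(N_{\epsilon,\tau_\epsilon}\mid X_\epsilon=x).
\]
Note that $\bP(T_1\le\epsilon)$ decays faster than any power of $\epsilon$.

\begin{Lem}\label{Lexit}
As $\epsilon\to0$, $\psi_\epsilon$ converges in $L^2(\nu)$ to a function $\psi$. The numbers $\kappa_i(O):=\langle\hat\varphi_i,\psi\rangle$ are positive, and for $d=1$ they have the form stated in Theorem \ref{TX}.
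\end{Lem}

\begin{proof}
Write $\tilde K_\lambda=\lambda^\theta K_\lambda$. Let $\epsilon/2\le\epsilon'\le\epsilon$. On $\{T_1>\epsilon\}$ we have $\tau_{\epsilon'}=\tau_\epsilon$. Hence
\[
\|\psi_{\epsilon'}-\tilde K_{\epsilon/\epsilon'}\psi_\epsilon\|\le C\epsilon^{-\theta}\,\bP(T_1\le\epsilon)^{1/2}\le C\epsilon .
\]
The operators $\tilde K_\lambda$ are uniformly bounded. Summing over dyadic steps, we get the bound $C\epsilon$ for all $\epsilon'\le\epsilon$. By \eqref{gap},
\[
\limsup_{\epsilon'\to0}\|\psi_{\epsilon'}-\Pi\psi_\epsilon\|\le C\epsilon ,
\]
which proves the convergence.

If $N_{\epsilon,1}$ holds and $B_1\notin O$, then $N_{\epsilon,\tau_\epsilon}$ holds. So $\psi_\epsilon\ge\tilde K_{1/\epsilon}1_{\{Z^+\notin O\}}$, and therefore $\kappa_i(O)\ge\langle\hat\varphi_i,1_{\{Z^+\notin O\}}\rangle>0$.

Scaling gives $\kappa_i(\ell O)=\ell^{-\theta/H}\kappa_i(O)$. If $O=(-\ell_-,\ell_+)$, the restriction of $\psi_\epsilon$ to $E_\pm$ depends only on $\ell_\pm$. The last assertion follows by symmetry.
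\end{proof}

\begin{proof}[Proof of Theorem \ref{TX}]
Let $\Gamma$ be admissible. Put $\lambda=a^{1/H}$ and $S=\lambda^{1-\sigma}$, where $\sigma\in(0,1)$ will be chosen small. Let $\tau=\inf\{t\ge S:B_t\notin aO\}$. The probability that $T_a\ne\tau$ decays faster than any power of $\lambda$, so we may replace $T_a$ by $\tau$. By scaling,
\begin{equation}\label{exitcond}
\bP(N_{S,\tau}\mid X_S)=(S/\lambda)^\theta\,\psi_{S/\lambda}(X_S).
\end{equation}

We have $|B_\tau|\ge ca$. So $|B_\tau|\le\tau^{H-\eta}$ implies $\tau>t_*:=c\lambda^{H/(H-\eta)}$, and hence $|B_{t_*}|\le Ca$ when $\lambda$ is large. This event has probability at most $C\lambda^{-c}$. By Lemma \ref{Lgood}, the variable
\[
\Lambda=(D_{S,\tau}+1_{N_{S,\tau}})1_{G^c_{S,\tau}}
\]
therefore has $L^2$ norm at most $CS^{-c}$, where $c$ does not depend on $\sigma$.

As in the proof of Proposition \ref{Pmain}, conditions (A1) and (A2) give
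\[
|\Gamma_\tau-\Gamma_S1_{N_{S,\tau}}|\le C\sqrt{\eps(S/b)}\,D_{r,S}^{1/2}1_{N_{S,\tau}}+CD_{r,S}1_{G^c_{S/b,S}}+CD_{r,S}\Lambda .
\]
Use the Markov property at time $S$. By \eqref{ta}, \eqref{tb} and \eqref{exitcond}, the expectation of the right side is at most
\[
C\sqrt{\eps(S/b)}\,\lambda^{-\theta}+CS^{-\theta-c}.
\]
This is $o(\lambda^{-\theta})$ if $\sigma$ is small enough. Hence
\[
\lambda^\theta\,\bP[F\Gamma_{T_a}]=S^\theta\,\bP[F\Gamma_S\,\psi_{S/\lambda}(X_S)]+o(1).
\]
Proposition \ref{Pmain} and Lemma \ref{Lexit} now give the stated limit.

It remains to treat $\Gamma_t=f(L_t)$, where $f\le\bar f$ and $\bar f$ is bounded, non-increasing and integrable. The case $f=1_{[0,1]}$ and scaling show that $\lambda^\theta\,\bP(L_{T_a}\le u)\le Cu$ for all $a$ and $u$. Consequently
\[
\lambda^\theta\,\bP[f(L_{T_a});L_{T_a}>n]\le\lambda^\theta\,\bP[\bar f(L_{T_a}\vee n)]\le C\Big(n\bar f(n)+\int_n^\infty\bar f\Big).
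\]
The right side tends to $0$ as $n\to\infty$. The result thus follows from the admissible case, applied to $f1_{[0,n]}$.
\end{proof}

\section{Feynman--Kac penalization when points are polar}\label{sec:polar}

\begin{proof}[Proof of Theorem \ref{TFK}]
The case $Hd<1$ is Corollary \ref{Cex}(i), so let $Hd\ge1$. Then a.s.\ $B_t\ne0$ for all $t>0$; for the critical case $Hd=1$, which goes back to Talagrand, see \cite{DMX}. Since $V(x)\le C|x|^{-\beta}$,
\[
\int_s^{b^2s}V(B_u)\,\d u\le Cs^{1-\beta H}\Big(\min_{[1,b^2]}|B^{(s)}|\Big)^{-\beta},
\]
and the right side tends to $0$ in probability as $s\to\infty$. By \eqref{HS} and Lemma \ref{Lmarkov}, for large $s$ and $b\le t/s\le b^2$, the operator $A=[\Gamma_t/\Gamma_s]_{s,t}$ has the form
\[
A\psi=\langle1,\psi\rangle1+\Delta\psi,\qquad\|\Delta\|\le1/10 .
\]

Consider the closed set of real functions $\mathcal C=\{\psi:\langle1,\psi\rangle=1,\ \|\psi-1\|\le1\}$, and the map
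\[
\Theta\psi=\frac{A\psi}{\langle1,A\psi\rangle}=1+\frac{\Delta\psi-\langle1,\Delta\psi\rangle}{1+\langle1,\Delta\psi\rangle}.
\]
On $\mathcal C$ we have $\|\Delta\psi\|\le0.15$. Hence $\Theta$ maps $\mathcal C$ into itself, with Lipschitz constant at most $\frac1{10}(0.85^{-1}+0.15\cdot0.85^{-2})<\frac12$.

Let $\Theta_j$ be this map for the interval $[b^j,b^{j+1}]$. Fix a large $k$ and put $R=b^k$. The sets $\Theta_k\cdots\Theta_{n-1}(\mathcal C)$ decrease in $n$ and their diameters tend to $0$, so their closures meet in a single point $\psi$. For $b^{n+1}\le T<b^{n+2}$, let $\psi_T$ be the function $[\Gamma_T/\Gamma_R]_{R,T}1$, normalized to have mean $1$. It belongs to $\Theta_k\cdots\Theta_{n-1}(\mathcal C)$. So $\psi_T\to\psi$ in $L^2(\nu)$, where $\psi\ge0$ and $\langle1,\psi\rangle=1$.

Since $\Gamma_R>0$, we conclude that
\[
\frac{\bP[F\Gamma_T]}{\bP[\Gamma_T]}=\frac{\bP[F\Gamma_R\psi_T(X_R)]}{\bP[\Gamma_R\psi_T(X_R)]}\xrightarrow[T\to\infty]{}\frac{\bP[F\Gamma_R\psi(X_R)]}{\bP[\Gamma_R\psi(X_R)]},
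\]
uniformly over $\cF_R$-measurable $F$ with $|F|\le1$. The time $R$ can be taken as large as we wish.
\end{proof}

For $Hd=1$, this argument does not show that the limits for different potentials come from a common $\sigma$-finite measure. We leave that question open.

\section{Appendix: the short-time estimate}

We prove \eqref{smooth}. The operator $P_u$ is the second quantization of $\sT_u$, that is, it acts as $\sT_u^{\otimes n}$ on the $n$-th Wiener chaos \cite[Chapter 4]{Jan}. Let $w\le u,u'\le1$. With $\rho=\|\sT_w\|$, which bounds both $\|\sT_u\|$ and $\|\sT_{u'}\|$, we get
\[
\|P_u-P_{u'}\|\le\sup_{n\ge1}n\rho^{n-1}\,\|\sT_u-\sT_{u'}\|\le\frac{\|\sT_u-\sT_{u'}\|}{1-\rho}.
\]
It is therefore enough to prove that
\begin{equation}\label{app}
1-\|\sT_w\|\ge cw^4,\qquad\|\sT_u-\sT_{u'}\|\le C|u-u'|/w .
\end{equation}
If $H\le1/2$, then $\sT_u$ is diagonal with entries $\e^{-\omega_ku}$, and \eqref{app} is immediate.

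Let $H>1/2$, so that $d=1$. Every element of $\cH_0$ can be written as
\[
\xi=\sum_ka_kY_k(0)+a_+Z^+_0+a_-Z^-_0,\qquad |a|^2:=\sum_{k\ge0}a_k^2<\infty .
\]
Put $a_k'=a_++(-1)^{k+1}a_-$. Represent each $Y_k$ as $\sqrt{2\omega_k}\int_{-\infty}^u\e^{-\omega_k(u-v)}\,\d W_k(v)$, with independent Brownian motions $W_k$. The conditional variance given $\cG_0$ of the shift of $\xi$ by $w$ is then
\[
\sigma^2:=\|\xi\|^2-\|\sT_w\xi\|^2=\sum_k2\omega_k\int_0^w\big(a_k\e^{-\omega_kv}+\gamma_ka_k'm_k(v)\big)^2\,\d v .
\]
For $k=0,1$, the derivative of $\e^{\omega_kv}m_k(v)$ is bounded below on $[0,1]$ by a positive constant. So the $k$-th term is at least $cw^3(a'_k)^2$. It follows that $|a_+|+|a_-|\le Cw^{-3/2}\sigma$.

The triangle inequality for conditional standard deviations gives
\[
\sigma\ge c\sqrt w\,|a|-|a_+|-|a_-| .
\]
Combining the two estimates, we obtain
\[
\|\xi\|\le|a|+|a_+|+|a_-|\le Cw^{-2}\sigma .
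\]
This is the first bound in \eqref{app}. For $w=1$ it also shows that $|a|+|a_+|+|a_-|\le C\|\xi\|$.

It therefore suffices to check the second bound separately on the span of the $Y_k(0)$ and on the two vectors $Z_0^\pm$. On the span it follows from $\omega_k\e^{-\omega_ku}\le1/u$. For $Z_0^\pm$, differentiate \eqref{pred} in $u$. We have $m_k'(u)=\e^{-\omega_ku}-Hm_k(u)$, $0\le m_k(u)\le1/\omega_k$ and $\gamma_k^2\le1$. Hence the derivative has norm at most $Cu^{-1/2}$, which completes the proof.

\end{document}
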